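\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\gr}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1\right\|}

\title[A one-multiplier proof]{A one-multiplier proof of quantitative unique continuation for elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davey's order of vanishing and Landis-type theorems for the equation $-\di(A\gr u)+W\cdot\gr u+Vu=0$, where $A$ is Lipschitz, $W\in L^\infty$, and $V\in L^p$.
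The argument uses one pointwise inequality, which comes from one radial multiplier and is integrated once.
It needs no frequency function, three-ball inequality, or iteration.
The dependence on the coefficients is retained in full.
The same proof covers a larger range of $p$ and improves the bound at infinity from $\exp(-CR^{2+2\delta})$ to $\exp(-CR^2\log R)$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{strong unique continuation property} says that a non-trivial solution to an equation cannot have a zero of infinite order.
It holds for the generalized Schr\"odinger equation
\begin{equation}
\label{PDE}
-\di(A\gr u)+W\cdot\gr u+Vu=0
\end{equation}
when $A$ is elliptic and Lipschitz and the lower-order terms are sufficiently integrable; see \cite{AKS62}, \cite{GL86}, \cite{KT01}.
Two quantitative questions then arise.
The local one asks for the largest possible \emph{order of vanishing} of a bounded, normalized solution.
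The global one, which goes back to Landis, asks for the fastest possible \emph{rate of decay at infinity}.

For $-\Delta+V$ with $|V|\le M$, Bourgain and Kenig \cite{BK05} bounded the order of vanishing by $C(1+M^{2/3})$.
They deduced the lower bound $\exp(-CR^{4/3}\log R)$ on unit balls at distance $R$ from the origin, and Meshkov's examples \cite{M92} show that the power $4/3$ cannot be lowered.
Potentials in $L^p$ were treated by Klein and Tsang \cite{KT16}.
When the leading part is the Laplacian, $L^p$--$L^q$ Carleman estimates give better exponents for sufficiently singular potentials \cite{DZ19}, \cite{MZ26}.
For variable coefficients with $|\gr A(x)|\lesssim|x|^{-1-\eps}$, Lin and Wang \cite{LW14} obtained bounds at infinity by iterating three-ball inequalities.

Davey \cite{Dav25} handled Lipschitz $A$, bounded $W$, and $V\in L^p$ with $p\ge n$ all together, with explicit dependence on the Lipschitz constant.
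Her proof shows that a weighted frequency function is almost monotone, converts this into a three-ball inequality, and, for the global result, iterates that inequality along a sequence of scales.
Davey and Jeznach \cite{DJ26} have extended this scheme to cylinders and to more slowly decaying $\gr A$.

Here we prove all four theorems of \cite{Dav25} by a direct argument, which has three ingredients.
\begin{enumerate}
\item We write $u=e^{\phi}w$, with $\phi$ radial, and multiply the equation by $m^{-1}|x|^{2-n}Ax\cdot\gr w$, where $m=x\cdot\gr\phi$.
Because of the factor $m^{-1}$, this one multiplier controls both $w$ and its full gradient.
The usual proofs of Carleman estimates expand a square and then recover the gradient with a second multiplier; compare \cite[Section 2]{LW14}.
\item The weight is essentially constant on balls of radius $\frac12|\gr\phi|^{-1}$.
Local boundedness on these balls and H\"older's inequality absorb the singular potential in one line, for every $n$ and $p$, including $n=p=2$.
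\item The exponential loss in the local estimate involves only the \emph{integral} of a radial majorant of $|\gr A|+|A-I|/|x|$.
If $|\gr A|\lesssim(1+|x|)^{-1-\eps}$, this integral stays bounded as the center moves to infinity.
The global theorem is therefore a rescaling of the local estimate.
\end{enumerate}
We quote two textbook facts: interior $H^2$ regularity, which justifies the product rule, and local boundedness of subsolutions, which is needed only when $p<\infty$.
Neither one concerns unique continuation.

These ingredients have precedents.
The functional behind (1) is a spherical energy of the kind introduced by Kato \cite{Kat59}.
Such energies, multiplied by an auxiliary radial weight, give elementary Carleman estimates in the study of semiclassical resolvents \cite{CV02}, \cite{Dat14}, \cite{Sha20}, and we adapt that method.
Pointwise Carleman inequalities are classical \cite{LRS86}.
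Rellich's identity is the standard way to accommodate Lipschitz coefficients, as in \cite{EV03}, \cite{BV17}, \cite{NRT19}, and \cite{Dav25}.
The idea of matching the convexity of the weight to the size of $|x||\gr A|$, scale by scale, appears in the work of Koch and Tataru \cite{KT01}.
Our contribution is the particular choice of multiplier and weight, and its combination with (2) and (3).

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$.
Matrices and their gradients carry Euclidean norms.
The value of $C$ may differ between occurrences.

Section \ref{S:Statements} contains the statements.
Section \ref{S:Classical} explains the multiplier in the case of the Laplacian and is not used afterwards.
Section \ref{S:General} establishes the main estimate, and Section \ref{S:Proofs} deduces the theorems from it.

\section{Theorem Statements}
\label{S:Statements}

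Throughout, $n\ge2$ and $A=(a_{ij})$ is a real, symmetric, Lipschitz matrix function with
\begin{equation}
\label{ellip}
\la|\xi|^2\le A(x)\xi\cdot\xi\le\la^{-1}|\xi|^2\qquad\text{for all }x\text{ and all }\xi\in\R^n.
\end{equation}
The exponent $p$ satisfies
\[
2\le p\le\infty,\qquad p>\tfrac{2n}3,
\]
which includes the range $p\in[n,\infty]$ of \cite{Dav25}.
When $p=\infty$, expressions in $p$ are read as limits.
The functions $u$, $W$, $V$ may be complex-valued.
A \emph{solution} is a locally bounded weak solution in $H^1_{\rm loc}$.
For such $u$ we have $\di(A\gr u)\in L^2_{\rm loc}$, and since $A$ is Lipschitz, $u\in H^2_{\rm loc}$ by \cite[Theorem 8.8]{GT01}.

We number the theorems as in \cite{Dav25}.
The first two concern classical Schr\"odinger operators and originate in \cite{BK05}.

\begin{theorem}[Order of vanishing, classical case]
\label{T1}
Let $u$ solve $-\Delta u+Vu=0$ in $B_{10}$, with $\norm{V}_{L^\infty(B_{10})}\le M$, $\norm{u}_{L^\infty(B_{10})}\le C_0$, and $\norm{u}_{L^2(B_1)}\ge1$.
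Then, with $C=C(n,C_0)$,
\[
\norm{u}_{L^2(B_r)}\ge r^{C(M^{2/3}+1)}\qquad\text{for }0<r\le\tfrac12.
\]
\end{theorem}

\begin{theorem}[Decay at infinity, classical case]
\label{T2}
Let $u$ solve $-\Delta u+Vu=0$ in $\R^n$, with $\norm{V}_{L^\infty(\R^n)}\le1$, $|u(x)|\le\exp(C_0|x|^{4/3})$, and $\norm{u}_{L^2(B_1)}\ge1$.
Then, with $C=C(n,C_0)$,
\[
\norm{u}_{L^2(B_1(x_0))}\ge\exp\big(-CR^{4/3}\log R\big)\qquad\text{for }|x_0|=R\ge2.
\]
\end{theorem}

The other two are the main results of \cite{Dav25}.

\begin{theorem}[Order of vanishing, general case]
\label{T3}
Suppose that $A(0)=I$ and $|\gr a_{ij}|\le\eta$ a.e.
Let $u$ solve \eqref{PDE} in $B_{10}$, with $\norm{W}_{L^\infty(B_{10})}\le K$, $\norm{V}_{L^p(B_{10})}\le M$, $\norm{u}_{L^\infty(B_{10})}\le C_0$, and $\norm{u}_{L^2(B_1)}\ge1$.
Then, with $c=c(n,\la)$ and $C=C(n,\la,p,C_0)$,
\[
\norm{u}_{L^2(B_r)}\ge r^{C\left[K^2+M^{\frac{2p}{3p-2n}}+\eta+1\right]e^{c\eta}}\qquad\text{for }0<r\le\tfrac12.
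\]
\end{theorem}

\begin{theorem}[Decay at infinity, general case]
\label{T4}
Suppose that $|\gr a_{ij}(x)|\le\eta(1+|x|^2)^{-(1+\eps)/2}$ a.e., where $\eps>0$.
Let $u$ solve \eqref{PDE} in $\R^n$, with $\norm{W}_{L^\infty(\R^n)}\le K$ and $\norm{V}_{L^p(\R^n)}\le M$.
Let $\beta\ge\frac{4p-2n}{3p-2n}$, and assume also that $\beta\ge2$ unless $W\equiv0$.
If $|u(x)|\le\exp(C_0|x|^\beta)$ and $\norm{u}_{L^2(B_1)}\ge1$, then, with $C=C(n,\la,\eta,\eps,p,\beta,K,M,C_0)$,
\[
\norm{u}_{L^2(B_1(x_0))}\ge\exp\big(-CR^{\beta}\log R\big)\qquad\text{for }|x_0|=R\ge2/\la.
\]
\end{theorem}

\begin{remark}
For $p\ge n$ one may take $\beta=2$.
Since $\log R\le R^{2\delta}/(2\delta)$, this gives the bound $\exp(-CR^{2(1+\delta)})$ of \cite[Theorem 4]{Dav25} for every $\delta>0$.
The case $W\equiv0$ gives \cite[Remark 2]{Dav25}.
In the printed statement of that theorem, the norms of $W$ and $V$ are taken over $B_{10}$, but its proof uses global norms, normalized to be at most $1$.
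A global hypothesis is necessary, as $u=\exp(a|x|^2-|x|^4)$ with $a$ large and $V=\Delta u/u$ shows.
\end{remark}

\begin{remark}
For bounded $u$, $W$, and $V$, the rate $R^\beta\log R$ is stated in the introduction of \cite{DJ26}, which refers to earlier work for versions of it.
The variable-coefficient theorems in \cite{LW14} and \cite{Dav25} have $R^{o(1)}$ and $R^{2\delta}$, respectively, in place of $\log R$.
In \cite[Theorem A(c)]{DJ26} the factor is $(\log R)^C$, and $|\gr A|$ may be as large as a small multiple of $(1+|x|)^{-1}$.
We do not treat that borderline case.
\end{remark}

\section{Classical Schr\"odinger operators}
\label{S:Classical}

The multiplier is easiest to see when $A=I$ and $u$ is real.
Put $\rho=|x|=e^t$ and $u=e^{\phi}w$, where $\phi$ is radial and $\phi_t=m:=\tau e^{10-\rho}$ with $\tau\ge20$.
In $B_{10}$ we then have $m_t=-\rho m$ and $\rho\le m/2$.
With $S$ denoting the unit sphere,
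\[
f:=\rho^2e^{-\phi}\Delta u=w_{tt}+\Delta_Sw+m(m+n-2)w+(2m+n-2)w_t-\rho mw.
\]
Multiplying by $-2w_t/m$ leads to the energy
\[
\mathcal E(t):=\int_S\Big[\frac{|\gr_Sw|^2-w_t^2}{m}-(m+n-2)w^2\Big],
\]
which satisfies
\begin{align*}
m\,\mathcal E'
&=\int_S\Big[\rho\big(|\gr_Sw|^2+m^2w^2-2mww_t-w_t^2\big)+(4m+2n-4)w_t^2-2fw_t\Big]\\
&\ge\int_S\Big[\rho\big(|\gr_Sw|^2+w_t^2+\tfrac12m^2w^2\big)-\frac{f^2}{2m}\Big].
\end{align*}
If $|\Delta u|\le M|u|$, then $|f|\le\rho^2M|w|$, so $\mathcal E$ is non-decreasing once $\tau\ge10M^{2/3}$.
This accounts for the exponent $2/3$.
The term $\rho|\gr_Sw|^2$ comes from differentiating $1/m$.
In the next section we let $m$ decrease faster, so that the positive terms also absorb the errors caused by $A$.

\section{Generalized Schr\"odinger operators}
\label{S:General}

Write $Pu=\di(A\gr u)$ and $\rho=|x|$, and regard functions of $\rho$ as radial functions.
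In this section we assume that
\begin{equation}
\label{omega}
|\gr A(x)|+\frac{|A(x)-I|}{|x|}\le\om(|x|)\quad\text{a.e. in }B_{10},
\end{equation}
where $\om:[0,10]\to[1,\infty)$ is continuous.
Given $\Gamma\ge1$ and $\tau\ge n+20\Gamma\max\om$, define
\[
m(\rho)=\tau\exp\Big(\Gamma\int_\rho^{10}\om\Big),\qquad
\ell=\frac\rho m,\qquad
\phi'=\frac1\ell,\qquad
\si=m\rho^{1-n}e^{-2\phi},
\]
choosing the additive constant in $\phi$ so that $\si(1)=1$.
With $\theta=\rho\,\om(\rho)$, we have
\begin{equation}
\label{mprop}
\rho m'=-\Gamma\theta m,\qquad m\ge n,\qquad\Gamma\theta\le m/2.
\end{equation}
The quantity that we estimate is
\[
F:=\si\big(|u|^2+\ell^2|\gr u|^2\big).
\]
The vector field in the following lemma is the one whose flux through spheres, in the setting of Section \ref{S:Classical}, is $\mathcal E$.

\begin{lemma}[Pointwise Carleman inequality]
\label{pointwise}
There is a choice of $\Gamma=\Gamma(n,\la)$ with the following property.
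For every $u\in H^2_{\rm loc}(B_{10})$, there is a real vector field $X\in W^{1,1}_{\rm loc}(B_{10}\setminus\{0\})$ such that, almost everywhere,
\[
|X|\le C(n,\la)F\qquad\text{and}\qquad\di X\ge F-\si\ell^3|Pu|^2.
\]
\end{lemma}

\begin{proof}
By adding the fields for $\operatorname{Re}u$ and $\operatorname{Im}u$, we may assume that $u$ is real.
Set
\begin{gather*}
w=e^{-\phi}u,\qquad Z=Ax,\qquad\mu=\rho^{-2}Z\cdot x\in[\la,\la^{-1}],\\
D=Z\cdot\gr w,\qquad E=A\gr w\cdot\gr w,\qquad Q=m^2w^2+\rho^2|\gr w|^2,
\end{gather*}
and define
\[
Y=EZ-2DA\gr w,\qquad X=m^{-1}\rho^{2-n}\,Y-(m+n-2)\,\mu w^2\rho^{-n}Z.
\]
Away from the origin, $X$ is a quadratic form in $(w,\gr w)\in H^1_{\rm loc}$ with locally Lipschitz coefficients.
Hence $X\in W^{1,1}_{\rm loc}$ and the product rule applies.
Since $m\rho^{n-1}F=m^2w^2+|\rho\gr w+mwx/\rho|^2$, we have
\begin{equation}
\label{FQ}
Q/3\le m\rho^{n-1}F\le3Q.
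\end{equation}
As $m\rho^{n-1}|X|\le CQ$, the first claim follows.

Below, the constants in $O(\cdot)$ depend only on $n$ and $\la$, and in particular not on $\Gamma$.
From \eqref{omega} and $\mu-1=\rho^{-2}(A-I)x\cdot x$ we get $\gr Z=I+O(\theta)$, $\mu=1+O(\theta)$, and $Z\cdot\gr\mu=O(\theta)$.
Consequently,
\begin{equation}
\label{divZ}
\rho^k\di(\rho^{-k}Z)=\di Z-k\mu=(n-k)\mu+O(\theta)\qquad(k=2,n).
\end{equation}
In $\di Y$, all second derivatives of $w$ outside of $Pw$ cancel, by the symmetry of $A$.
This is Rellich's identity:
\begin{align*}
\di Y&=E\di Z+Z_k\,\partial_ka_{ij}\,\partial_iw\,\partial_jw-2a_{ij}\,\partial_iZ_k\,\partial_jw\,\partial_kw-2D\,Pw\\
&=(n-2)E-2D\,Pw+O(\theta|\gr w|^2).
\end{align*}
Also $Y\cdot x=\mu\rho^2E-2D^2$ and $\gr(m^{-1}\rho^{2-n})=m^{-1}\rho^{-n}(\Gamma\theta+2-n)x$.
Using \eqref{mprop}, and \eqref{divZ} with $k=n$, we find for the two parts of $X$ that
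\begin{align*}
m\rho^n\di\big(m^{-1}\rho^{2-n}Y\big)&=\Gamma\theta(\mu\rho^2E-2D^2)+2(n-2)D^2-2\rho^2D\,Pw+O(\theta Q),\\
-m\rho^n\di\big((m+n-2)\mu w^2\rho^{-n}Z\big)&=\Gamma\theta\mu^2m^2w^2-2m(m+n-2)\mu wD+O(\theta Q).
\end{align*}
On the other hand, $A\gr\phi=m\rho^{-2}Z$, so \eqref{divZ} with $k=2$ gives
\[
f:=\rho^2e^{-\phi}Pu=\rho^2Pw+m(m+n-2)\mu w+2mD-\Gamma\theta\mu mw+O(\theta m|w|).
\]
Add the two divergences and use the last formula to eliminate $\rho^2Pw+m(m+n-2)\mu w$.
Since $m|wD|=O(Q)$, the result is
\[
m\rho^n\di X=\Gamma\theta\big[\mu\rho^2E+\mu^2m^2w^2-2\mu mwD-2D^2\big]+(4m+2n-4)D^2-2Df+O(\theta Q).
\]
Because $2\mu mwD\le\frac12\mu^2m^2w^2+2D^2$, the bracket is at least $\frac12\la^2Q-4D^2$.
Moreover, $4\Gamma\theta\le2m$ by \eqref{mprop}.
Therefore
\[
m\rho^n\di X\ge\big(\tfrac12\la^2\Gamma-C(n,\la)\big)\theta Q+2mD^2-2Df\ge3\rho Q-\frac{f^2}m,
\]
where we have fixed $\Gamma$ so that $\frac12\la^2\Gamma-C(n,\la)\ge3$ and used $\theta\ge\rho$.
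Dividing by $m\rho^n$ and applying \eqref{FQ} proves the second claim.
\end{proof}

From now on, $\Gamma$ has this value.
We next record two standard interior estimates.
The second is an instance of the De Giorgi--Moser local boundedness theorem \cite[Theorem 4.1]{HL11}, in the following form.
\emph{If $A$ is measurable, symmetric, and satisfies \eqref{ellip}, if $\norm{q}_{L^p(B_1)}\le\Lambda$ with $p>n/2$, and if $0\le h\in H^1(B_1)$ satisfies $-\di(A\gr h)\le qh$ weakly, then $\norm{h}_{L^\infty(B_{1/2})}\le C(n,\la,p,\Lambda)\int_{B_1}h$.}

\begin{lemma}[Interior estimates]
\label{interior}
Let $u$ solve \eqref{PDE} in $B_{10}$, with $\norm{W}_{L^\infty(B_{10})}\le K$ and $\norm{V}_{L^p(B_{10})}\le M$.
If $\overline{B_s(x)}\subset B_{10}$, then, with $C=C(n,\la,p)$,
\begin{align}
\int_{B_{s/2}(x)}|\gr u|^2&\le C\int_{B_s(x)}\big(s^{-2}+K^2+|V|\big)|u|^2,\label{cacc}\\
\norm{u}_{L^\infty(B_{s/2}(x))}^2&\le Cs^{-n}\int_{B_s(x)}|u|^2\qquad\text{provided that }K^2s^2+Ms^{2-n/p}\le1.\label{sup}
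\end{align}
\end{lemma}

\begin{proof}
The function $|u|^2$ lies in $H^1_{\rm loc}\cap W^{2,1}_{\rm loc}$, and
\[
P|u|^2=2A\gr u\cdot\gr\bar u+2\operatorname{Re}(\bar u\,Pu)\ge\la|\gr u|^2-\big(\la^{-1}K^2+2|V|\big)|u|^2.
\]
Testing against the square of a cutoff function and applying Cauchy--Schwarz gives \eqref{cacc}.
After $B_s(x)$ is rescaled to $B_1$, the potential $\la^{-1}K^2+2|V|$ has $L^p$ norm at most $C(K^2s^2+Ms^{2-n/p})$.
Thus \eqref{sup} is the local boundedness theorem for $h=|u|^2$.
\end{proof}

Integrating Lemma \ref{pointwise} now gives the estimate from which all four theorems follow.

\begin{prop}[Main estimate]
\label{main}
Assume \eqref{omega}, and let $u$ be as in Lemma \ref{interior}.
Suppose that $|u|\le1$ in $B_{10}$ and $\norm{u}_{L^2(B_1)}\ge e^{-N}$, where $N\ge1$.
There is a constant $C_*=C_*(n,\la,p)$ such that, with
\[
\tau=C_*\Big(N+K^2+M^{\frac{2p}{3p-2n}}+\max\om\Big),\qquad T=\tau\exp\Big(\Gamma\int_0^{10}\om\Big),
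\]
we have $\norm{u}_{L^2(B_r)}\ge r^{19T}$ for $0<r\le\frac12$.
\end{prop}

\begin{proof}
Take $C_*\ge n+20\Gamma$, so that $\tau$ is admissible.
Then $\tau\le m\le T$ and $\ell\le\ell_0:=10/\tau\le1$.
The number
\[
\kappa:=K^2\ell_0+M\ell_0^{\frac32-\frac np}\le\frac{10}{C_*}+\Big(\frac{10}{C_*}\Big)^{\frac32-\frac np}
\]
is small when $C_*$ is large, and we assume that $\kappa\le1$.
The constants $C$ below depend on $n,\la,p$, but not on $C_*$.

\emph{Step 1: The weight.}
By \eqref{mprop},
\[
\ell'=\frac{1+\Gamma\theta}m\in(0,1],\qquad-\rho(\log\si)'=2m+n-1+\Gamma\theta\in[2m,4m].
\]
Since $\si(1)=1$, it follows that
\begin{equation}
\label{size}
1\le\si\le\rho^{-4T}\quad\text{for }\rho\le1,\qquad\si\le4^{-\tau}\quad\text{for }\rho\ge2.
\end{equation}
If $0<|x|\le3$, then on $B_{\ell(x)/2}(x)$ we have $\ell\ge\ell(x)/2$, and so $|\gr\log\si|\le4/\ell\le8/\ell(x)$.
Hence
\begin{equation}
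\label{slow}
\si(x)\le e^4\si(y)\qquad\text{for }y\in B_{\ell(x)/2}(x).
\end{equation}

\emph{Step 2: Absorption.}
Let $\Omega=\{r/8<\rho<4\}$, and consider the finite quantities
\[
H=\int_\Omega F,\qquad J=\frac1r\int_{r/8<\rho<r/2}F+\int_{2<\rho<4}F.
\]
Let $\chi(\rho)$ be the continuous function that equals $1$ on $[r/2,2]$, vanishes outside $[r/4,3]$, and is linear on the two remaining intervals.
We integrate Lemma \ref{pointwise} against $\chi$ and use $|Pu|^2\le2K^2|\gr u|^2+2|V|^2|u|^2$.
With $G=\si|u|^2\le F$, this gives
\[
H-J\le\int\chi F\le-\int X\cdot\gr\chi+\int\chi\si\ell^3|Pu|^2\le CJ+2\kappa H+2\int\chi\,\ell^3|V|^2G.
\]
For $x\in\operatorname{supp}\chi$ and $s=\ell(x)/2\le|x|/4$, we have $B_s(x)\subset\Omega$ and $K^2s^2+Ms^{2-n/p}\le\kappa\le1$.
So \eqref{sup} and \eqref{slow} show that $G\le C\ell^{-n}H$ a.e.\ on $\operatorname{supp}\chi$.
Applying this bound to $G^{2/p}$, and then using H\"older's inequality, we get
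\[
\int\chi\,\ell^3|V|^2G\le C\ell_0^{3-\frac{2n}p}H^{\frac2p}\int_\Omega|V|^2G^{1-\frac2p}\le C\ell_0^{3-\frac{2n}p}M^2H\le C\kappa^2H.
\]
Therefore $H\le CJ$ if $C_*$ is large.

\emph{Step 3: Conclusion.}
Let $s\in\{r,8\}$.
We have $\ell\le s/\tau$ on $B_{s/2}$, and $K^2+M\le\tau^2$ because $\kappa\le1$.
Since $|u|^2\le|u|$ and $\norm{V}_{L^2(B_{10})}\le CM$, inequality \eqref{cacc} and Cauchy--Schwarz give
\[
\int_{B_{s/2}}\big(|u|^2+\ell^2|\gr u|^2\big)\le C\norm{u}_{L^2(B_s)}.
\]
Together with \eqref{size}, this bounds both terms of $J$.
As $r^{-1}(8/r)^{4T}\le r^{-17T}$ and $\si\ge1$ in $B_1$, we obtain
\[
e^{-2N}\le\int_{B_1}|u|^2\le\int_{B_r}|u|^2+H\le C_1\Big(r^{-17T}\norm{u}_{L^2(B_r)}+4^{-\tau}\Big),
\]
where $C_1=C_1(n,\la,p)$.
Since $\tau\ge C_*N$, we have $e^{-2N}\ge2C_14^{-\tau}$ if $C_*$ is large.
Then $\norm{u}_{L^2(B_r)}\ge4^{-\tau}r^{17T}\ge r^{19T}$.
\end{proof}

\section{Proofs of Main Theorems}
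\label{S:Proofs}

In each theorem we may assume that $C_0\ge1$.
Theorems \ref{T1} and \ref{T2} are the cases $A=I$, $W\equiv0$, $p=\infty$ of Theorems \ref{T3} and \ref{T4}, the latter with $\beta=4/3$.
For the local theorem, a constant majorant suffices.

\begin{proof}[Proof of Theorem \ref{T3}]
Condition \eqref{omega} holds with $\om\equiv1+2n\eta$.
Apply Proposition \ref{main} to $u/C_0$ with $N=1+\log C_0$.
Since $\exp(\Gamma\int_0^{10}\om)=e^{10\Gamma}e^{20n\Gamma\eta}$, the theorem follows with $c=20n\Gamma$.
\end{proof}

For the global theorem, we center the picture at $x_0$ and rescale.
The Lipschitz constant becomes as large as $R$, but it is that large only near one sphere, and the integral of the majorant stays bounded.

\begin{proof}[Proof of Theorem \ref{T4}]
Constants may now depend on all of the parameters listed in the theorem.
Let $S=A(x_0)^{1/2}$, $t=2|S^{-1}x_0|$, and $y_0=-t^{-1}S^{-1}x_0$, and define
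\[
\Phi(y)=x_0+tSy=tS(y-y_0).
\]
Then $|y_0|=\frac12$, and the eigenvalues of $tS$ lie in $[2\la R,2R/\la]$.
The function $v=u\circ\Phi$ solves \eqref{PDE} with coefficients
\[
\tilde A=S^{-1}(A\circ\Phi)S^{-1},\qquad\tilde W=tS^{-1}(W\circ\Phi),\qquad\tilde V=t^2\,V\circ\Phi.
\]
The matrix $\tilde A$ satisfies \eqref{ellip} with $\la^2$ in place of $\la$, and $\tilde A(0)=I$.
Moreover, $\|\tilde W\|_{L^\infty}\le CR$ and $\|\tilde V\|_{L^p}\le CR^{2-n/p}$, so the assumptions on $\beta$ give
\[
\|\tilde W\|_{L^\infty}^2+\|\tilde V\|_{L^p}^{\frac{2p}{3p-2n}}\le CR^\beta.
\]

Since $|\Phi(y)|\ge2\la R\,\big||y|-\frac12\big|$, the decay of $\gr A$ implies that
\[
|\gr\tilde A(y)|\le Cg(|y|),\qquad\text{where }g(s)=R\big(1+R|s-\tfrac12|\big)^{-1-\eps}.
\]
Now $g\le4$ on $[0,\frac14]$ and $\int_\R g=2/\eps$.
Integrating along rays, we get $|\tilde A(y)-I|\le C\int_0^{|y|}g\le C|y|$.
Hence $\tilde A$ satisfies \eqref{omega} with $\om=C(1+g)$, and
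\[
\int_0^{10}\om\le C,\qquad\max\om\le CR\le CR^\beta.
\]

In $B_{10}$ we have $|v|\le b:=\exp\big(C_0(21R/\la)^\beta\big)$.
Also $\Phi(B_1)\supset\Phi(B_{1/2}(y_0))\supset B_1$, so $\norm{v}_{L^2(B_1)}\ge(2R/\la)^{-n/2}$.
Thus Proposition \ref{main} applies to $v/b$ with $N\le CR^\beta$, and therefore with $T\le CR^\beta$.
Take $r=\la/(2R)\in[R^{-2},\frac12]$, so that $\Phi(B_r)\subset B_1(x_0)$.
Since $\det(tS)\ge1$ and $b\ge1$, we conclude that
\[
\norm{u}_{L^2(B_1(x_0))}\ge\norm{v/b}_{L^2(B_r)}\ge r^{19T}\ge\exp\big(-CR^\beta\log R\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{NRT19}

\bibitem[AKS62]{AKS62}
N.~Aronszajn, A.~Krzywicki, and J.~Szarski.
A unique continuation theorem for exterior differential forms on Riemannian manifolds.
\emph{Ark. Mat.}, 4:417--453, 1962.

\bibitem[BK05]{BK05}
J.~Bourgain and C.~E. Kenig.
On localization in the continuous Anderson--Bernoulli model in higher dimension.
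\emph{Invent. Math.}, 161(2):389--426, 2005.

\bibitem[BV17]{BV17}
L.~Baldassari and S.~Vessella.
A straightforward proof of Carleman estimate for second order elliptic operator and a three sphere inequality.
arXiv:1711.06647, 2017.

\bibitem[CV02]{CV02}
F.~Cardoso and G.~Vodev.
Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II.
\emph{Ann. Henri Poincar\'e}, 3(4):673--691, 2002.

\bibitem[Dat14]{Dat14}
K.~Datchev.
Quantitative limiting absorption principle in the semiclassical limit.
\emph{Geom. Funct. Anal.}, 24(3):740--747, 2014.

\bibitem[Dav25]{Dav25}
B.~Davey.
A frequency function approach to quantitative unique continuation for elliptic equations.
arXiv:2506.19130, 2025.

\bibitem[DJ26]{DJ26}
B.~Davey and C.~Jeznach.
Optimal rates of decay at infinity for solutions to Schr\"odinger equations.
arXiv:2607.07639, 2026.

\bibitem[DZ19]{DZ19}
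B.~Davey and J.~Zhu.
Quantitative uniqueness of solutions to second-order elliptic equations with singular lower order terms.
\emph{Comm. Partial Differential Equations}, 44(11):1217--1251, 2019.

\bibitem[EV03]{EV03}
L.~Escauriaza and S.~Vessella.
Optimal three cylinder inequalities for solutions to parabolic equations with Lipschitz leading coefficients.
In \emph{Inverse Problems: Theory and Applications}, Contemp. Math. 333, pages 79--87. Amer. Math. Soc., 2003.

\bibitem[GL86]{GL86}
N.~Garofalo and F.-H. Lin.
Monotonicity properties of variational integrals, $A_p$ weights and unique continuation.
\emph{Indiana Univ. Math. J.}, 35(2):245--268, 1986.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Classics in Mathematics. Springer, 2001.

\bibitem[HL11]{HL11}
Q.~Han and F.-H. Lin.
\emph{Elliptic Partial Differential Equations}.
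Courant Lecture Notes 1. Amer. Math. Soc., second edition, 2011.

\bibitem[Kat59]{Kat59}
T.~Kato.
Growth properties of solutions of the reduced wave equation with a variable coefficient.
\emph{Comm. Pure Appl. Math.}, 12:403--425, 1959.

\bibitem[KT01]{KT01}
H.~Koch and D.~Tataru.
Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients.
\emph{Comm. Pure Appl. Math.}, 54(3):339--360, 2001.

\bibitem[KT16]{KT16}
A.~Klein and C.~S.~S. Tsang.
Quantitative unique continuation principle for Schr\"odinger operators with singular potentials.
\emph{Proc. Amer. Math. Soc.}, 144(2):665--679, 2016.

\bibitem[LRS86]{LRS86}
M.~M. Lavrent'ev, V.~G. Romanov, and S.~P. Shishatskii.
\emph{Ill-Posed Problems of Mathematical Physics and Analysis}.
Transl. Math. Monogr. 64. Amer. Math. Soc., 1986.

\bibitem[LW14]{LW14}
C.-L. Lin and J.-N. Wang.
Quantitative uniqueness estimates for the general second order elliptic equations.
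\emph{J. Funct. Anal.}, 266(8):5108--5125, 2014.

\bibitem[Mes92]{M92}
V.~Z. Meshkov.
On the possible rate of decay at infinity of solutions of second order partial differential equations.
\emph{Math. USSR Sb.}, 72:343--361, 1992.

\bibitem[MZ26]{MZ26}
E.~Malinnikova and J.~Zhu.
Doubling inequalities and propagation of smallness for Schr\"odinger equations with singular potentials.
arXiv:2609.12192, 2026.

\bibitem[NRT19]{NRT19}
I.~Naki\'c, C.~Rose, and M.~Tautenhahn.
A quantitative Carleman estimate for second-order elliptic operators.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 149(4):915--938, 2019.

\bibitem[Sha20]{Sha20}
J.~Shapiro.
Semiclassical resolvent bound for compactly supported $L^\infty$ potentials.
\emph{J. Spectr. Theory}, 10(2):651--672, 2020.

\end{thebibliography}

\end{document}
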